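\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\Mp}{{\mathcal M_p}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Spectral multipliers and volume growth]
{Spectral multipliers and volume growth: a converse theorem on non-doubling manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 58J50, 47A10, 35J10}
\keywords{Spectral multipliers, necessary conditions, volume growth, non-doubling manifolds, Schr\"odinger operators}

\begin{abstract}
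We prove a converse to the spectral multiplier theorems that rest on volume growth and finite propagation speed. It holds on every complete non-compact manifold with Ricci curvature bounded below, doubling or not. The $L^p$ norm of a compactly supported multiplier, taken uniformly over Schr\"odinger operators with non-negative potentials, is bounded above and below in terms of the growth of balls and the rate of approximation of the multiplier by band-limited functions. It follows that these operators all have a smooth functional calculus if and only if the growth is polynomial, so that the resolvent type condition of Chen, Sikora and Yan is necessary. Growth of order $r^N$ requires $N|1/p-1/2|$ derivatives on every such manifold. A logarithmic integral of the growth function decides whether there is any non-zero compactly supported multiplier.
\end{abstract}

\maketitle

\section{Introduction}

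A spectral multiplier theorem gives conditions on a function $F$ under which $F(L)$ is bounded on $L^p$, where $L$ is a non-negative self-adjoint operator. The general results of this kind, such as \cite{H1, DOS}, are set on doubling spaces, and the number of derivatives they require is governed by the doubling dimension. Chen, Sikora and Yan \cite{CSY} showed how to do without doubling. Write $V_t(x)=V(x,t)$ for the volume of the ball $B(x,t)$. Suppose that $L$ has finite propagation speed and that, for some $\sigma>0$ and $\kappa\ge0$,
\begin{equation}\label{R}\tag{$R_{\sigma,\kappa}$}
\|V_t^{1/2}(I+t^2L)^{-\sigma}\|_{2\to\infty}\le C(1+t^2)^\kappa,\qquad t>0 .
\end{equation}
Their theorem states that $\|\Phi(tL)\|_{p\to p}\le C(1+t)^\kappa\|\Phi\|_{H^s}$ for $1\le p\le\infty$, if $\supp\Phi\subset[-1,1]$ and $s>2\sigma+2\kappa+1$. This covers the non-doubling manifolds with ends of \cite{GS}. It leaves a basic question: if doubling is not needed, then what is?

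The necessary conditions known to us are of two kinds. {\it Local} ones come from high frequencies and detect the topological dimension \cite{KST, SW, MMN}. {\it Global} ones, which force holomorphy of $F$ or dependence of the spectrum on $p$, use a symmetry or a very regular form of exponential growth \cite{CS, CM, St}. For a single Laplacian no general converse is possible: Hebisch \cite{H2} found unimodular groups of exponential growth whose Laplacian has a differentiable functional calculus on $L^1$. However, the hypotheses of the general theorems pass from the Laplacian $\Delta$ to every operator $\Delta+W$ with $W\ge0$, with the same constants. The natural converse problem is therefore posed for this family, and this is the problem we study.

Throughout, $M$ is a connected, complete, non-compact Riemannian manifold of dimension $n$ with ${\rm Ric}\ge-K$, where $K\ge0$, and $\Delta\ge0$ is its Laplace--Beltrami operator. We measure growth by
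$$
\cV(r)=\sup_{x\in M}\ \sup_{0<t\le1}\frac{V(x,rt)}{V(x,t)},\qquad r\ge1 .
$$
Only small balls appear in the denominator, so a polynomial bound on $\cV$ does not imply doubling. Let $\cF$ be the space of even continuous functions supported in $\{1/2\le|\xi|\le1\}$. Put
$$
\|F\|_\Mp=\sup\big\{\|F(t\sqrt{\Delta+W})\|_{p\to p}:\ 0\le W\in L^\infty(M),\ 0<t\le1\big\}\in[0,\infty].
$$
Finally, let $\|G\|_*=\sup_\xi(1+\xi^2)^n|G(\xi)|$ and
$$
E_r(F)=\inf\big\{\|F-G\|_*:\ G \text{ even},\ \supp\widehat G\subset[-r,r]\big\}.
$$
The decay of $E_r(F)$ is the classical measure of the smoothness of $F$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $1\le p\le\infty$, $p\ne2$, and $\gamma=|1/p-1/2|$. There is a constant $C=C(M,p)$ such that for all $F\in\cF$
\begin{equation}\label{two}
C^{-1}\sup_{r\ge1}\cV(r)^{\gamma}E_{Cr}(F)\le\|F\|_\Mp
\le C\Big(\|F\|_\infty+\sum_{j\ge0}\cV(2^{j+1})^{\gamma}E_{2^j}(F)\Big).
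\end{equation}
\end{theorem}

The upper bound is the wave equation method of \cite{CGT, Ta, CSY}. The new part is the lower bound. It applies to each individual function $F$, and it assumes no regularity of the growth. In Section \ref{sec5} we derive the following consequences.
\begin{itemize}
\item The operators $\Delta+W$ all have a smooth functional calculus on $L^p$ if and only if $\cV$ grows polynomially, and if and only if $\Delta$ satisfies \eqref{R} for some $\sigma,\kappa$. Here no uniformity in $W$ is assumed.
\item If $\cV(r)\approx r^N$, then the functions in $\cF$ with $\|F\|_\Mp<\infty$ form a space between the Besov spaces $B^{N\gamma}_{\infty,1}$ and $B^{N\gamma}_{\infty,\infty}$.
\item This space is non-zero if and only if $\int_1^\infty r^{-2}\log\cV(r)\,dr<\infty$.
\item The lower bound persists for Laplace--Beltrami operators, without potentials, in a bi-Lipschitz class of metrics on $M\times\mathbb T^2$.
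\end{itemize}
The same construction determines the worst polynomial growth of the $L^p$ norms of Schr\"odinger semigroups, which is the second theme of \cite{CSY}.

The proof rests on a lower bound for resolvents. Given a ball $B(o,R)$, we construct a potential, bounded independently of $R$, whose resolvent at distance $1/R$ from the real axis carries a source at $o$ to the whole ball with the largest amplitude that the $L^2$ theory allows. The solution has the form $v^\alpha\psi^{1-\alpha}$ with $\alpha$ complex and $v,\psi$ positive. The identity for such products comes from the work of Devyver, Fraas and Pinchover \cite{DFP} on Hardy weights. We use it for two ground states with different eigenvalues, which we select by a fixed point argument. The passage from the resolvent to a general $F$ is a uniform version of a Tauberian argument of Shapiro \cite{Sh}.

For recent sufficient conditions we refer to \cite{CL} on manifolds with Ricci curvature bounded below, and to \cite{CHSY} on a model of manifolds with ends. The relation between resolvent growth and Bochner--Riesz means is studied in \cite{HS}.

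\section{Volume growth and finite propagation speed}\label{sec2}

Our operators are real and self-adjoint, so their functions have the same norm on $L^p$ and on $L^{p'}$. In all proofs we therefore take $1\le p<2$.

{\bf Volume growth.} By the Bishop--Gromov theorem, with constants depending only on $n$ and $K$,
\begin{equation}\label{bg}
\cV(r)\le e^{C_0r},\qquad V(x,r+2)\le CV(x,r),\qquad V(x,t)\le C(t/s)^nV(x,s)
\end{equation}
for $r\ge1$ and $0<s\le t\le2$. Let $t\le1$ and choose $y$ with $d(x,y)=3t/4$. The ball $B(y,t/4)$ lies in $B(x,t)\setminus B(x,t/2)$ and has volume at least $cV(x,t)$. Hence $V(x,t/2)\le(1-c)V(x,t)$, and so
\begin{equation}\label{rev}
\cV(2r)\ge(1+c)\cV(r).
\end{equation}

{\bf Finite propagation speed.} If $H=\Delta+W\ge0$ with $W$ bounded, then $\cos(s\sqrt H)$ enlarges supports by at most $|s|$; see \cite{CGT, Si}. The next lemma is standard; compare \cite[Section 3]{CSY}.

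\begin{lemma}\label{fs}
Let $H=\Delta+W\ge0$ with $W$ bounded and $W\ge-B$, where $B\ge0$. There is $C=C(n,K,B)$ such that for $0<t\le1$
\begin{equation}\label{loc}
\|V_t^{1/2}(I+t^2H)^{-n}\|_{2\to\infty}\le C .
\end{equation}
Moreover, if $G$ is even and $\supp\widehat G\subset[-r,r]$, then
\begin{equation}\label{band}
\|G(t\sqrt H)\|_{p\to p}\le C\sup_x\Big(\frac{V(x,rt)}{V(x,t)}\Big)^{\gamma}\|G\|_*,\qquad r\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The heat kernel of $\Delta$ satisfies $p_s(x,x)\le C/V(x,\sqrt s)$ for $s\le1$, see \cite{LY}, and $p_s(x,x)$ decreases in $s$. By \eqref{bg},
$$\|V_t^{1/2}e^{-st^2\Delta}\|_{2\to\infty}\le C\max(1,s^{-n/4}).$$
Integration against $s^{n-1}e^{-s}$ gives \eqref{loc} for $\Delta$. The general case follows because $(I+B+t^2H)^{-n}$ is dominated pointwise by $(I+t^2\Delta)^{-n}$.

By \eqref{loc}, the kernel of $G(t\sqrt H)$, as a function of its first variable, has $L^2$ norm at most $CV(y,t)^{-1/2}\|G\|_*$, where $y$ is the second variable. It vanishes outside $\overline B(y,rt)$. The Cauchy--Schwarz inequality gives \eqref{band} for $p=1$, and we interpolate with $p=2$.
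\end{proof}

We also need a semicontinuity property. For locally bounded $W\ge0$, the operator $\Delta+W$ is essentially self-adjoint on $C_c^\infty(M)$; see \cite{BMS}. Thus, if $W_j\to W$ in $L^2_{\rm loc}$ and all these potentials are non-negative and locally bounded, then $\Delta+W_j\to\Delta+W$ in the strong resolvent sense. For bounded continuous $\Phi$ this gives
\begin{equation}\label{lsc}
\|\Phi(\Delta+W)\|_{p\to p}\le\liminf_j\|\Phi(\Delta+W_j)\|_{p\to p}.
\end{equation}

\section{Lower bounds for resolvents}\label{sec3}

In this section all constants depend only on $n$ and $K$, unless we say otherwise. Fix such a constant $\lambda_*$ with $\lambda_*\ge4V(x,1)/V(x,1/2)$ for all $x$, and put $\mu=\lambda_*+1$. For bounded real $U$, let $\lambda(U)$ be the bottom of the spectrum of $\Delta+U$. The test function $(1-d(x,\cdot))_+$ shows that
\begin{equation}\label{test}
\lambda(U)\le\lambda_*+\sup_{B(x,1)}U\qquad\text{for all }x\in M.
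\end{equation}

Suppose that $U$ is Lipschitz, that $U=\mu$ outside a compact set, and that $\lambda(U)<\mu$. The essential spectrum of $\Delta+U$ lies in $[\mu,\infty)$. Hence $\lambda(U)$ is an isolated simple eigenvalue, with a positive normalised eigenfunction $\phi_U\in C^2\cap H^1$, the ground state. If $U_j\to U$ uniformly, then $\lambda(U_j)\to\lambda(U)$ and $\phi_{U_j}\to\phi_U$ in $L^2$. By elliptic estimates the latter convergence is also locally uniform.

\begin{lemma}\label{grad}
The function $\phi_U$ is bounded. Moreover, $|\nabla\log\phi_U|$ is bounded by a constant that depends only on $n$, $K$ and upper bounds for $\Lip U$ and $\sup U-\lambda(U)$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_U$ and $\lambda=\lambda(U)$. Let $m>0$ exceed the maximum of $\phi$ on $\supp(U-\mu)$. Testing the equation with $(\phi-m)_+$ gives
$$\int|\nabla(\phi-m)_+|^2+(\mu-\lambda)\int\phi\,(\phi-m)_+=0,$$
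so $\phi\le m$.

For the gradient bound we may assume that $U$ is smooth. Indeed, $U-\mu$ is a uniform limit of functions in $C_c^\infty$ with Lipschitz constants at most $\Lip U+1$. Put $w=\log\phi$ and $P=|\nabla w|^2$. Outside a compact set $\phi$ is a positive eigenfunction of $\Delta$, so $P^*=\sup P$ is finite by the local gradient estimate of Cheng and Yau \cite{CY}. Since $\Delta w=P-U+\lambda$, Bochner's formula gives
$$
-\tfrac12\Delta P\ge\tfrac1n(P-U+\lambda)^2-\nabla w\cdot\nabla P+\nabla w\cdot\nabla U-KP .
$$
By the Omori--Yau maximum principle \cite{Ya}, there is a sequence of points along which $P\to P^*$, $|\nabla P|\to0$ and $\limsup(-\Delta P)\le0$. Hence
$$
\tfrac1n(P^*-\sup U+\lambda)_+^2\le\sqrt{P^*}\,\Lip U+KP^*,
$$
which bounds $P^*$.
\end{proof}

The next proposition is the core of the paper. Its proof lowers a potential wherever the product of two ground states is too small, until an equilibrium is reached.

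\begin{proposition}\label{key}
There are constants $\ell\ge1$ and $C$ with the following property. Let $o\in M$, $R\ge1$ and $\eta=1/R$. Then there are positive functions $\psi,v\in C^2\cap L^2$, a number $\tau\in[0,2\mu]$, and continuous functions $k$ and $\omega$, such that $|k|\le\mu$, $0\le\omega\le1_{B(o,3)}$ and
\begin{gather}
(\Delta+k)\psi=0,\qquad(\Delta+k+\eta-\tau\omega)v=0,\label{eqs}\\
|\nabla\log\psi|\le\ell,\qquad|\nabla\log v|\le\ell,\label{grads}\\
\psi v\ge V(o,R)^{-1}\quad\text{on }B(o,R),\label{flat}\\
\tau\omega\sqrt{\psi v}\le CR^{-1}V(o,1)^{-1/2}.\label{source}
\end{gather}
\end{proposition}

\begin{proof}
Put $r_0=1$, $r_1=R$ and $\omega_i=\min\{1,(r_i+2-d(o,\cdot))_+\}$ for $i=0,1$. We shall take $\omega=\omega_0$. The set
$$
\mathcal Q=\{q\in C(M):\ 0\le q\le\mu\omega_1,\ \Lip q\le\mu+1\}
$$
is convex, and compact in the uniform norm.

{\it Step 1: two ground states.} For $q\in\mathcal Q$ let $\lambda_q=\min\{\lambda(\mu-q),\lambda_*\}$, so that $0\le\lambda_q\le\lambda_*$. The function $s\mapsto\lambda(\mu-q-s\omega)$ is continuous and non-increasing. It decreases strictly wherever its value is less than $\mu$, because the ground state is positive. Its value at $s=0$ is at least $\lambda_q$, and by \eqref{test} its value at $s=2\mu$ is at most $-1$. So there are unique $s_q,\tau_q\in[0,2\mu]$ with
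$$
\lambda(\mu-q-s_q\omega)=\lambda_q,\qquad\lambda(\mu-q-\tau_q\omega)=\lambda_q-\eta .
$$
By uniqueness they depend continuously on $q$. Let $\psi_q$ and $v_q$ be positive multiples of the two corresponding ground states, and let $\rho_q=\psi_qv_q$. We normalise them by
\begin{equation}\label{norm}
\psi_q(o)=1,\qquad\min_{i=0,1}\ \min_{\overline B(o,r_i)}V(o,r_i)\,\rho_q=1 .
\end{equation}
Both potentials are at most $\mu$ and have Lipschitz constant at most $3\mu+1$, and both eigenvalues are at least $-1$. So Lemma \ref{grad} gives \eqref{grads} for $\psi_q$ and $v_q$, with $\ell=\ell(n,K)\ge1$.

{\it Step 2: a fixed point.} Let $\Theta(y)=\min\{\mu,(\mu+1-y)_+\}$ and define
$$
\mathcal Tq=\max_{i=0,1}\ \omega_i\,\Theta\Big(\frac1{2\ell}\log\big(V(o,r_i)\rho_q\big)\Big).
$$
The argument of $\Theta$ is $1$-Lipschitz on $M$, so $\mathcal T$ maps $\mathcal Q$ into itself. It is continuous, and by Schauder's theorem it has a fixed point $q$. We now drop the subscript $q$ from $\psi$, $v$, $\rho$ and $\tau$.

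The minimum in \eqref{norm} is attained at some $i$ and some $x_*\in\overline B(o,r_i)$. On $B(x_*,1)$ we have $\omega_i=1$, and the corresponding argument of $\Theta$ is at most $1$. Therefore $q=\mu$ on this ball. By \eqref{test}, $\lambda(\mu-q)\le\lambda_*$, which means that $s_q=0$. Thus \eqref{eqs} holds with $k=\mu-q-\lambda_q$, and
\begin{equation}\label{k}
|k|\le\mu,\qquad 1-k\le q .
\end{equation}
Inequality \eqref{flat} is part of \eqref{norm}. If $q(x)>0$, then for some $i$ we have both $d(o,x)<r_i+2$ and $\rho(x)\le e^{2\ell(\mu+1)}V(o,r_i)^{-1}$. By \eqref{bg} it follows that
\begin{equation}\label{mass}
\int q\rho\le C .
\end{equation}

{\it Step 3: the size of $\tau$.} Since $\psi$ is bounded, the functions $v\psi^\eta$ and $\psi^{1+\eta}$ belong to $H^1$, and $dm=\rho\psi^\eta\,dx$ is a finite measure. Put
$$
X=\int\nabla\log\psi\cdot\nabla\log v\,dm,\qquad Y=\int|\nabla\log\psi|^2\,dm .
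$$
Test the first equation in \eqref{eqs} with $v\psi^\eta$ and the second with $\psi^{1+\eta}$. This gives
$$
X+\eta Y+\int k\,dm=0,\qquad(1+\eta)X+\int(k+\eta-\tau\omega)\,dm=0 .
$$
Eliminating $X$ and using \eqref{k}, we obtain
$$
\tau\int\omega\,dm=\eta\int(1-k)\,dm-\eta(1+\eta)Y\le\eta\int q\,dm .
$$
Both $\omega$ and $q$ vanish outside $B(o,R+2)$, and on this ball $e^{-3\ell}\le\psi^\eta\le e^{3\ell}$. So \eqref{mass} yields $\tau\int\omega\rho\le C/R$. By \eqref{grads}, $\rho\approx\rho(o)$ on $B(o,3)$. Hence $\tau\rho(o)V(o,1)\le C/R$. Since $\rho(o)V(o,1)\ge1$ by \eqref{norm},
$$
\tau\omega\sqrt\rho\le C\tau\sqrt{\rho(o)}\le\frac{C}{R\sqrt{\rho(o)}\,V(o,1)}\le\frac{C}{R\,V(o,1)^{1/2}} .
$$
This is \eqref{source}.
\end{proof}

With this notation, put $\Gamma=|\nabla\log(v/\psi)|^2\le4\ell^2$ and $u_\alpha=v^\alpha\psi^{1-\alpha}$ for $\alpha\in\mathbb C$. The chain rule gives
$$
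\frac{\Delta u_\alpha}{u_\alpha}=\alpha\frac{\Delta v}{v}+(1-\alpha)\frac{\Delta\psi}{\psi}+\alpha(1-\alpha)\Gamma ;
$$
compare \cite{DFP}. By \eqref{eqs},
\begin{equation}\label{wick}
\big(\Delta+k+\alpha\eta-\alpha(1-\alpha)\Gamma\big)u_\alpha=\alpha\tau\omega\,u_\alpha .
\end{equation}
If $\operatorname{Re}\alpha=1/2$, then $\alpha(1-\alpha)$ is real and $|u_\alpha|=\sqrt{\psi v}\in L^2$. In this case $\Delta u_\alpha\in L^2$, so $u_\alpha$ lies in the domain of $\Delta$. Thus \eqref{wick} is a resolvent equation with a real potential and a complex energy.

\begin{coro}\label{res}
There are constants $A\ge2$ and $C$ with the following property. For $o\in M$, $R\ge1$ and $0<t\le1$, there are a continuous potential $W$ with $\frac23A\le t^2W\le\frac43A$ and bounded, compactly supported functions $f,g$, such that $L=t^2(\Delta+W)$ satisfies
\begin{equation}\label{big}
\big|\langle(L-A-i/R)^{-1}f,g\rangle\big|\ge R,
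\end{equation}
and, for all $1\le p\le2$,
\begin{equation}\label{small}
\|f\|_p\|g\|_{p'}\le C\Big(\frac{V(o,t)}{V(o,Rt)}\Big)^{1/p-1/2}.
\end{equation}
\end{coro}

\begin{proof}
Dividing the metric by $t^2$ preserves the bound ${\rm Ric}\ge-K$. The resulting constant factor in the measure can be absorbed into $f$. So we may assume that $t=1$. Take $\alpha=\frac12-i$, $u=u_\alpha$, $A=3(\mu+1+5\ell^2)$ and
$$
W=A+k+\tfrac12\eta-\tfrac54\Gamma,\qquad f=R\alpha\tau\omega u,\qquad g=V(o,R)^{-1/2}\frac u{|u|}1_{B(o,R)} .
$$
Then $|W-A|\le A/3$, and \eqref{wick} says that $(L-A-i/R)^{-1}f=Ru$. Now \eqref{big} follows from \eqref{flat}, and \eqref{small} follows from \eqref{source} and \eqref{bg}.
\end{proof}

\section{Proof of the main result}\label{sec4}

We start with two lemmas on functions of one variable. Write $D=-i\,d/d\lambda$.

\begin{lemma}\label{taub}
For every $C_1$ there are a constant $C_2$ and a real function $\varphi\in C_c^\infty(-2,-\frac12)$, with $\int_0^\infty\varphi(-s)\,ds/s=1$, for which the following holds. Let $\nu$ be a complex measure on $\R$ such that
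$$
\|\nu\|\le C_1,\qquad\Big|\int(y-i)^{-1}d\nu(y)\Big|\ge\tfrac12 .
$$
Let $\Phi\in C_c(\R)$, and suppose that $|\int\Phi(\lambda+\epsilon y)\,d\nu(y)|\le\delta$ for all $\lambda\in\R$ and $0<\epsilon\le\epsilon_0$. Then $\|\varphi(D/T)\Phi\|_\infty\le C_2\delta$ for all $T\ge C_2/\epsilon_0$.
\end{lemma}

\begin{proof}
Put $h(s)=\int e^{isy}d\nu(y)$. The assumptions say that
$$
|h|\le C_1,\qquad\Big|\int_0^\infty h(-s)e^{-s}ds\Big|\ge\tfrac12,\qquad\|h(\epsilon D)\Phi\|_\infty\le\delta .
$$
Fix $w\in C_c^\infty(0,\infty)$ within $1/(4C_1)$ of $e^{-s}$ in $L^1(0,\infty)$, and put $m(\xi)=\int h(s\xi)w(s)\,ds$. Then $|m(-1)|\ge1/4$. Also $\|m(D/T)\Phi\|_\infty\le\|w\|_1\delta$ whenever $T\epsilon_0\ge\max\supp w$.

For $\xi<0$ we have $m(\xi)=|\xi|^{-1}\int_0^\infty h(-s)w(s/|\xi|)\,ds$. So the derivatives of $m$ on $[-2,-\frac12]$ have bounds that depend only on $C_1$. In particular $|m|\ge1/8$ on an interval around $-1$ that depends only on $C_1$. Choose $\varphi$ with support in this interval. Then $\varphi/m$ is bounded in $C^2$, so it is the Fourier transform of a function whose $L^1$ norm is bounded in terms of $C_1$. It remains to write $\varphi=(\varphi/m)\,m$.
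\end{proof}

To $F\in\cF$ we associate the function $\Phi$ supported in $[\frac14,1]$ for which $F(\xi)=\Phi(\xi^2)$.

\begin{lemma}\label{change}
Let $T\ge1$. Suppose that $\supp\widehat\Psi\subset[-2T,2T]$ and $\|\Psi\|_\infty\le C\|F\|_\infty$. Then
$$
E_{20T}(F)\le C'\big(\|\Phi-\Psi\|_\infty+e^{-T}\|F\|_\infty\big),
$$
where $C'$ depends only on $C$ and $n$.
\end{lemma}

\begin{proof}
Let $\theta(\xi)=(T/\pi)^{1/2}\int_{-2}^2e^{-T(\xi-y)^2}dy$ and $G_1(\xi)=\Psi(\xi^2)\theta(\xi)$. For real $\xi$ we have $0\le\theta(\xi)\le e^{-T(|\xi|-2)_+^2}$, and $1-\theta\le2e^{-T}$ on $[-1,1]$. Since $F-G_1=(F-\Psi(\xi^2))\theta+F(1-\theta)$, the norm $\|F-G_1\|_*$ obeys the claimed bound.

The function $\Psi$ is entire, with $|\Psi(z)|\le\|\Psi\|_\infty e^{2T|\operatorname{Im}z|}$. For $\xi=x+iy$ with $|y|\le1$ we have $|\theta(\xi)|\le e^T\theta(x)$, and so
$$
|G_1(\xi)|\le C\|F\|_\infty e^{T(4|x|+1-(|x|-2)_+^2)}\le C\|F\|_\infty e^{T(18-|x|)} .
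$$
A shift of the contour gives $|\widehat G_1^{(j)}(s)|\le C'\|F\|_\infty e^{18T-|s|}$ for $j\le2n$. Define $\widehat G$ by multiplying $\widehat G_1$ by an even cut-off function that equals $1$ on $[-19T,19T]$, vanishes outside $[-20T,20T]$, and has derivatives bounded independently of $T$. Then $\|G_1-G\|_*\le C'e^{-T}\|F\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it The upper bound.} We may assume that $F\ne0$ and that the series in \eqref{two} converges. Choose even functions $G_j$ with $\supp\widehat G_j\subset[-2^j,2^j]$ and $\|F-G_j\|_*\le2E_{2^j}(F)$. Then $F=G_0+\sum_{j\ge0}(G_{j+1}-G_j)$ uniformly, and we apply \eqref{band} to each term. This argument works for every even continuous $F$ with $\|F\|_*<\infty$, if $\|F\|_\infty$ is replaced by $\|F\|_*$.

{\it The lower bound.} Let $\mathcal W_0$ be the class of continuous potentials with $1\le\inf W$ and $\sup W\le2\inf W$. Define $[F]\le\|F\|_\Mp$ in the same way as $\|F\|_\Mp$, but using only $W\in\mathcal W_0$. We prove the lower bound for $[F]$.

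Since $[\overline F]=[F]$, we may assume that $F$ is real. By duality and interpolation $[F]$ also bounds the $L^2$ operator norms. Taking $W=1$ and varying $t$, we get $\|F\|_\infty\le[F]$. If $L$ is an operator from Corollary \ref{res}, then
\begin{equation}\label{affine}
\|\Phi(aL+b)\|_{p\to p}\le[F]\qquad\text{for }0<a\le1,\ b\ge0,
\end{equation}
because $aL+b=at^2(\Delta+W+b/(at^2))$ and the new potential is in $\mathcal W_0$.

If $[F]=\infty$ for every non-zero $F\in\cF$, there is nothing to prove. Otherwise fix one $F_0\in\cF$ with $[F_0]<\infty$ whose associated function satisfies $\Phi_0(\lambda_0)=1$ at some $\lambda_0\in[\frac14,1]$. Put $\chi(\lambda)=\Phi_0(\lambda_0\lambda/A)$. Then $\chi(A)=1$ and $\supp\chi\subset[0,4A]$. By \eqref{affine}, $\|\chi(L)\|_{p\to p}\le[F_0]$. From now on constants may depend on $F_0$, but not on $F$.

Given $o$, $R$ and $t$, take $L$, $f$ and $g$ from Corollary \ref{res}, and define a measure $\nu$ by
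$$
\int h\,d\nu=\big\langle h\big(R(L-A)\big)\chi(L)f,g\big\rangle .
$$
By \eqref{small} with $p=2$ we have $\|\nu\|\le C_1$. By \eqref{big},
$$
\Big|\int(y-i)^{-1}d\nu(y)\Big|\ge1-C\sup_\lambda\frac{|\chi(\lambda)-1|}{|R(\lambda-A)-i|}.
$$
As $\chi$ is continuous and $\chi(A)=1$, the right side is at least $1/2$ for all $R\ge R_0$, where $R_0$ does not depend on $o$ or $t$.

Let $0<a\le1/(16A)$, $\lambda\in\R$ and $b=\lambda-aA$. Then
$$
\int\Phi(\lambda+ay/R)\,d\nu(y)=\langle\Phi(aL+b)\chi(L)f,g\rangle .
$$
If $b<0$ this is zero, because $a\lambda'+b<1/4$ for all $\lambda'\in\supp\chi$. If $b\ge0$, then by \eqref{affine} and \eqref{small} its modulus is at most $C[F](V(o,t)/V(o,Rt))^\gamma$. Apply Lemma \ref{taub} with $\epsilon_0=1/(16AR)$, and take the infimum over $o$ and $t$. We obtain a constant $C_3\ge\max(C_0,1)$ such that
\begin{equation}\label{piece}
\|\varphi(D/T)\Phi\|_\infty\le C[F]\,\cV(T/C_3)^{-\gamma},\qquad T\ge C_3R_0 .
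\end{equation}
Since $\Phi$ and $\varphi$ are real, $\varphi(-D/T)\Phi$ satisfies the same bound.

The function $\varphi_0(\xi)=1-\int_1^\infty(\varphi(\xi/s)+\varphi(-\xi/s))\,ds/s$ is smooth, equals $1$ near $0$, and is supported in $[-2,2]$. Let $r\ge R_0$, $T=C_3r$ and $\Psi=\varphi_0(D/T)\Phi$. By \eqref{piece} and \eqref{rev},
$$
\|\Phi-\Psi\|_\infty\le C[F]\int_r^\infty\cV(s)^{-\gamma}\,\frac{ds}s\le C[F]\,\cV(r)^{-\gamma}.
$$
Also $e^{-T}\le\cV(r)^{-\gamma}$ by \eqref{bg}. Lemma \ref{change} now gives
$$E_{20C_3r}(F)\le C[F]\,\cV(r)^{-\gamma}.$$
For $1\le r\le R_0$ this inequality is immediate from $\|F\|_\infty\le[F]$.
\end{proof}

\section{Applications}\label{sec5}

In this section $p\ne2$ and $\gamma=|1/p-1/2|$. Since $\|G\|_1\le\pi\|G\|_*$, we have
\begin{equation}\label{hat}
|\widehat F(s)|\le\pi E_r(F)\qquad\text{for }|s|\ge r .
\end{equation}

\subsection{Polynomial growth}

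We first show that the hypothesis of \cite{CSY} is necessary. No uniformity in $W$ is assumed in condition (c) below.

\begin{theorem}\label{poly}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\cV(r)\le Cr^N$ for some $C$ and $N$.
\item[(b)] $\Delta$ satisfies \eqref{R} for some $\sigma>0$ and $\kappa\ge0$.
\item[(c)] $\sup_{0<t\le1}\|F(t\sqrt{\Delta+W})\|_{p\to p}<\infty$ for each smooth $F\in\cF$ and each bounded $W\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). For $t\ge1$ we have $V_t\le Ct^NV_1$ and $(1+t^2\lambda)^{-n}\le(1+\lambda)^{-n}$. So \eqref{loc} gives (b) with $\sigma=n$ and $\kappa=N/4$. Condition (b) passes to $\Delta+W$ by domination, and then the theorem of \cite{CSY} quoted in the introduction gives (c).

Assume (c). Let $\mathcal X$ be the space of measurable potentials with values in $[\frac23A,\frac43A]$. It is complete in the metric of $L^2_{\rm loc}$. Put $z=A+i/R$ and
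$$
\mathcal X_m=\{W\in\mathcal X:\ \|(\Delta+W-z)^{-1}\|_{p\to p}\le mR^m\text{ for all }R\ge1\}.
$$
These sets are closed by \eqref{lsc}. We claim that they cover $\mathcal X$. Fix $W\in\mathcal X$ and let $H=\Delta+W\ge1$. By (c) and the uniform boundedness principle, there is an integer $l$ such that $\|\Phi(tH)\|_{p\to p}\le C\|\Phi\|_{C^l}$ for all $t\le1$ and all smooth $\Phi$ supported in $[\frac14,1]$. On $[1,\infty)$ we can write $(\lambda-z)^{-1}=\sum_{j\ge0}\Phi_j(2^{-j}\lambda)$ with such functions $\Phi_j$, where $\|\Phi_j\|_{C^l}\le C2^{-j}R^{l+1}$. This proves the claim.

By Baire's theorem some $\mathcal X_m$ has an interior point $W_0$. So there is a ball $B$ such that $\mathcal X_m$ contains every element of $\mathcal X$ that agrees with $W_0$ on $B$. Given $W\in\mathcal X$, put $U=(W-W_0)1_B$. Let $\mathcal R$ and $\mathcal R'$ be the resolvents of $\Delta+W$ and $\Delta+W-U$ at $z$. Then $\|\mathcal R'\|_{p\to p}\le mR^m$ and
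$$
\mathcal R=\mathcal R'-\mathcal R'U\mathcal R'+\mathcal R'U\mathcal RU\mathcal R' .
$$
The operator $S=(I+\Delta+W)^{-1}$ is a contraction on $L^p$, and
$$
\mathcal R=\sum_{j=0}^{n-1}(z+1)^jS^{j+1}+(z+1)^n\mathcal RS^n .
$$
By \eqref{loc} and duality, $\|S^n1_B\|_{p\to2}\le C$. We also have $\|\mathcal R\|_{2\to2}\le R$ and $L^2(B)\subset L^p(B)$. Hence $\|U\mathcal RU\|_{p\to p}\le CR$, and so $\|\mathcal R\|_{p\to p}\le CR^{2m+1}$ uniformly in $W\in\mathcal X$.

Corollary \ref{res} with $t=1$ now gives $V(o,R)\le CR^{2m/\gamma}V(o,1)$ for all $o$ and $R\ge1$. Together with the last inequality in \eqref{bg}, this implies (a).
\end{proof}

Theorem \ref{main} also identifies the order of smoothness.

\begin{theorem}\label{besov}
Let $s>0$.

i) The estimate $\|F\|_\Mp\le C\|F\|_{B^s_{\infty,1}}$ holds for all $F\in\cF$ if and only if $\cV(r)\le C'r^{s/\gamma}$ for all $r\ge1$.

ii) If $\cV(r)\ge cr^{s/\gamma}$ for all $r\ge1$, then $\|F\|_{B^s_{\infty,\infty}}\le C\|F\|_\Mp$ for all $F\in\cF$.
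\end{theorem}

\begin{proof}
Approximate $F$ by $\varphi_0(D/r)F$. For $|\xi|\ge2$ this function is $O(|r\xi|^{-m}\|F\|_\infty)$ for every $m$, so the weight in $\|\cdot\|_*$ is harmless. We get $\sum_j2^{js}E_{2^j}(F)\le C\|F\|_{B^s_{\infty,1}}$, and sufficiency in i) follows from \eqref{two}.

For necessity, fix a smooth non-zero $\phi\ge0$ in $\cF$ and let $F_r(\xi)=\phi(\xi)\cos(r\xi)$. Then $\|F_r\|_{B^s_{\infty,1}}\le Cr^s$, while $E_r(F_r)\ge c$ for large $r$ by \eqref{hat}. So \eqref{two} gives $\cV(r/C)^\gamma\le Cr^s$.

Finally, a Littlewood--Paley piece of $F$ at frequencies above $r$ is bounded by $CE_r(F)$. Hence \eqref{two} implies ii).
\end{proof}

\begin{remark}
(A). Suppose that $\cV(r)\approx r^N$. Then the Bochner--Riesz means $(I-t^2(\Delta+W))_+^\delta$ are bounded on $L^p$, uniformly in $W\ge0$ and $t\le1$, if $\delta>N\gamma$, and they are not if $\delta<N\gamma$. Indeed, their symbol is the sum of a function in $C_c^\infty$ and a function in $\cF$ of H\"older--Zygmund order exactly $\delta$.

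(B). For the manifolds with ends $(\R^{d}\times\mathbb S^{n-d})\,\sharp\,\R^n$ treated in \cite{CSY}, we have $\cV(r)\approx r^n$. So the critical order is $n\gamma$, although doubling fails when $d<n$.

(C). Let $M$ be an infinite normal covering of a closed manifold. By Gromov's theorem \cite{Gr}, condition (c) holds exactly when the deck group is virtually nilpotent. If its degree of growth is $d$, then the critical order is $\max(n,d)\,\gamma$.
\end{remark}

\subsection{Faster growth}

Beyond polynomial growth, Theorem \ref{main} leads to the Beurling--Domar condition, which is familiar from weighted convolution algebras \cite{Do}.

\begin{theorem}\label{domar}
There is a non-zero $F\in\cF$ with $\|F\|_\Mp<\infty$ if and only if
\begin{equation}\label{bd}
\int_1^\infty\frac{\log\cV(r)}{r^2}\,dr<\infty .
\end{equation}
\end{theorem}

\begin{proof}
If $\|F\|_\Mp<\infty$, then \eqref{two} and \eqref{hat} give $|\widehat F(s)|\le C\cV(|s|/C)^{-\gamma}$ for large $|s|$. A non-zero compactly supported $F$ satisfies $\int(1+s^2)^{-1}\log|\widehat F(s)|\,ds>-\infty$; see \cite{Ko}. This implies \eqref{bd}.

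For the converse we use the classical product construction. Let $\epsilon_j=e2^{-j}$ and $k_j=\lceil\log(4^j\cV(2^{j+3}))\rceil$. By \eqref{bd}, $\sum_{j\ge j_0}k_j\epsilon_j\le1/4$ for some $j_0\ge1$. Define $F_1$ by
$$
\widehat F_1(s)=\cos(3s/4)\prod_{j\ge j_0}\Big(\frac{\sin\epsilon_js}{\epsilon_js}\Big)^{k_j}.
$$
For $2^j\le|s|\le2^{j+1}$ and $j\ge j_0$ we have $|\widehat F_1(s)|\le4^{-j}\cV(2^{j+3})^{-1}$. Thus $F_1$ is a non-zero element of $\cF$, and so is $F=F_1\,(\sin\xi/\xi)^{2n}$. Truncating $\widehat F_1$, we find for large $j$ that
$$
E_{2^j}(F)\le C\int_{|s|\ge2^{j-1}}|\widehat F_1(s)|\,ds\le C2^{-j}\cV(2^{j+1})^{-1}.
$$
So the series in \eqref{two} converges.
\end{proof}

\begin{remark}
Suppose that $\log\cV(r)\approx r^\alpha$ for large $r$, where $0<\alpha<1$. The two halves of this proof show that every $F\in\cF$ with $\|F\|_\Mp<\infty$ is of Gevrey order $1/\alpha$, and that any smaller Gevrey order is sufficient. If $\log\cV(r)\approx r/\log r$, the growth is subexponential but \eqref{bd} fails.
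\end{remark}

\subsection{Semigroups without uniform bounds}

If $W$ changes sign and $\Delta+W\ge0$, the $L^p$ norm of $e^{-t(\Delta+W)}$ may grow with $t$. In Euclidean space this growth was studied in \cite{DS, Ou, Vo}. It accounts for the factor $(1+t)^\kappa$ in \cite{CSY}. The volume determines its worst polynomial rate.

\begin{theorem}\label{heat}
Let $\kappa>0$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $V(x,r)\le Cr^{2\kappa/\gamma}V(x,1)$ for all $x\in M$ and $r\ge1$.
\item[(b)] For each $B$ there is $C$ such that $\|e^{-tH}\|_{p\to p}\le C(1+t)^\kappa$ for all $t>0$, whenever $H=\Delta+W\ge0$ and $|W|\le B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). For $t\le1$ we have $\|e^{-tH}\|_{p\to p}\le e^B$. For $t\ge1$ the function $G(\xi)=e^{-t\xi^2}$ satisfies $\|G\|_*\le C$, and $E_r(G)\le Ce^{-cr^2/t}$ for $r\ge\sqrt t$. Decompose $G$ as in the proof of the upper bound in Theorem \ref{main}, with radii $2^j\sqrt t$. Then \eqref{band}, at scale $1$, gives
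$$\|e^{-tH}\|_{p\to p}\le C\sum_{j\ge0}(2^j\sqrt t)^{2\kappa}e^{-c4^j}\le Ct^\kappa .$$

Assume (b), and use the notation of Proposition \ref{key}. Put $b=\eta/(4\ell)$, $\epsilon=b/(2\ell)$, $\beta=\frac12-\epsilon$ and
$$
W=k+\beta(\eta-\tau\omega)-\tfrac14\Gamma+b^2 .
$$
This potential is bounded in terms of $n$ and $K$. By \eqref{wick},
$$
Hu_\beta=(b^2-\epsilon^2\Gamma)u_\beta\ge0,\qquad(H+b^2)u_{1/2}=\epsilon\tau\omega\,u_{1/2},
$$
where we used $\Gamma\le4\ell^2$ and $\epsilon\eta=2b^2$. So $H$ has a positive supersolution, and hence $H\ge0$. The second identity, \eqref{flat} and \eqref{source} give
$$
\|(H+b^2)^{-1}\|_{p\to p}\ge cR^2\big(V(o,R)/V(o,1)\big)^\gamma .
$$
By (b), the left side is at most $C\int_0^\infty e^{-b^2t}(1+t)^\kappa dt\le CR^{2+2\kappa}$. This proves (a).
\end{proof}

\subsection{Single operators and Laplace--Beltrami operators}

On coverings and on Lie groups, one operator realises the whole supremum in the definition of $\|F\|_\Mp$.

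\begin{proposition}
Suppose that the isometry group of $M$ has an unbounded orbit. Then there is a smooth potential $W_0\ge0$ such that for all $p$ and all $F\in\cF$
$$
\sup_{0<t\le1}\|F(t\sqrt{\Delta+W_0})\|_{p\to p}=\|F\|_\Mp .
$$
\end{proposition}

\begin{proof}
Fix $o\in M$. Choose non-negative $W_j\in C_c^\infty(B(o,j))$ so that every bounded $W\ge0$ is the $L^2_{\rm loc}$ limit of a subsequence. Choose isometries $\iota_j$ such that the balls $B(\iota_jo,j)$ are disjoint and tend to infinity, and put $W_0=\sum_jW_j\circ\iota_j^{-1}$. Then every bounded $W\ge0$ is the limit of a subsequence of $W_0\circ\iota_j$. Also $W_0$ is the limit of the bounded potentials $\min(W_0,j)$. Both inequalities now follow from \eqref{lsc}.
\end{proof}

The potentials can also be absorbed into the metric. Let $g$ be the metric of $M$. For smooth $w\colon M\to[1,8]$, let $\Delta_w$ be the Laplace--Beltrami operator of the metric $g+w^{-1}d\theta_1^2+w\,d\theta_2^2$ on $M\times\mathbb T^2$. These metrics are uniformly bi-Lipschitz to the product metric and have the same volume form.

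\begin{proposition}
The lower bound in \eqref{two} remains true if $\|F\|_\Mp$ is replaced by $\sup_w\sup_{0<t\le1}\|F(t\sqrt{\Delta_w})\|_{p\to p}$.
\end{proposition}

\begin{proof}
We proved the lower bound for $[F]$, which involves only potentials in $\mathcal W_0$. By \eqref{lsc} it is enough to consider smooth ones. Such a potential has the form $j^2w$ with $j=\lfloor(\inf W)^{1/2}\rfloor$ and $1\le w\le8$. On functions $f(x)e^{ij\theta_1}$ the operator $\Delta_w=\Delta-w\partial_{\theta_1}^2-w^{-1}\partial_{\theta_2}^2$ acts as $\Delta+j^2w$. So the new supremum is at least $[F]$.
\end{proof}

\begin{remark}
Two questions are not settled here. Theorem \ref{besov} does not identify the multiplier space between $B^{N\gamma}_{\infty,1}$ and $B^{N\gamma}_{\infty,\infty}$. Also, our sufficient conditions concern the scales $t\le1$, so we do not address the conjecture in \cite{CSY} on bounds that are uniform as $t\to\infty$. The necessary conditions apply a fortiori to any estimate that is uniform in all $t>0$.
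\end{remark}

\end{document}
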